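\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline\partial}

\title{Leafwise flat forms on Inoue-Bombieri surfaces by heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Angella and Tosatti that the $\partial\overline\partial$-class of a Gauduchon metric on an Inoue-Bombieri surface contains a strongly leafwise flat form. The potential is a time integral of the heat flow along the leaves, and it converges by a rescaled Poincar\'e inequality. One argument covers all types of surfaces, with no Fourier series and no Diophantine approximation.
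\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a linear equation that arises in the study of the \emph{Chern-Ricci flow}. This flow of Hermitian metrics is due to Gill \cite{Gi} and Tosatti-Weinkove \cite{TW1}, and its normalized form is
$$\frac{\partial}{\partial t}\omega(t)=-\mathrm{Ric}^{Ch}(\omega(t))-\omega(t).$$
Among non-K\"ahler surfaces, a basic test case for it is given by the \emph{Inoue-Bombieri surfaces} \cite{Bo,In}. These are compact quotients $S$ of $\C\times\mathbb H$, and they come in three types, $S_M$, $S^+$ and $S^-$. We write $z=x_1+\sqrt{-1}y_1\in\C$ and $w=x_2+\sqrt{-1}y_2\in\mathbb H$, with $y_2>0$. The form
$$\alpha:=\frac{\sqrt{-1}}{4y_2^2}\,dw\wedge d\bar w$$
descends to $S$, and its kernel $\D$ is tangent to the foliation $\{w=\text{const}\}$. The surface also carries an explicit Hermitian metric $\omega_{TV}$, found by Tricerri \cite{Tr} and Vaisman \cite{Va}. A real $(1,1)$-form $\eta$ is \emph{strongly flat along the leaves} if $\eta\wedge\alpha=c\,\omega_{TV}^2$ for a constant $c>0$.

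Tosatti and Weinkove \cite{TW2} showed that the flow starting at $\omega_{TV}$ collapses $S$ to a circle. Fang, Tosatti, Weinkove and Zheng \cite{FTWZ} obtained the same behavior for every initial metric that differs by some $\ddbar u$ from a metric strongly flat along the leaves, and they asked which metrics are of this kind. For a Hermitian metric $\omega$, the form $\omega+\ddbar u$ is strongly flat along the leaves precisely when
\begin{equation}\label{eq:main}
\Delta_{\D}u=G(\omega),
\end{equation}
where
$$\Delta_{\D}u:=\frac{\ddbar u\wedge\alpha}{\omega_{TV}^2},\qquad
G(\omega):=c-\frac{\omega\wedge\alpha}{\omega_{TV}^2},\qquad
c:=\frac{\int_S\omega\wedge\alpha}{\int_S\omega_{TV}^2}>0.$$
Since $d\alpha=0$, the operator $\Delta_{\D}$ on $C^\infty(S;\R)$ is symmetric. So a solution can exist only if
\begin{equation}\label{eq:obs}
G(\omega)\perp\ker\Delta_{\D}\quad\text{in }L^2(\omega_{TV}^2).
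\end{equation}
Angella and Tosatti found this obstruction and proved that there is no other.

\begin{thm}[{\cite[Theorem 1.1]{AT}}]\label{thm:main}
Let $\omega$ be a Hermitian metric on an Inoue-Bombieri surface $S$. Assume that $\omega$ is Gauduchon, that is, $\partial\overline\partial\omega=0$, or more generally that \eqref{eq:obs} holds. Then $\omega+\ddbar u$ is strongly flat along the leaves for some $u\in C^\infty(S;\R)$.
\end{thm}

The resulting real $(1,1)$-form is $\partial\overline\partial$-closed exactly when $\omega$ is Gauduchon. Combined with the estimates of \cite{FTWZ}, the theorem gives uniform convergence of the normalized flow starting at any such $\omega$ \cite[Corollary 1.2]{AT}. We do not revisit that deduction, nor the separate higher order estimates of \cite{AT}.

The proof in \cite{AT}, which is the only earlier one that we know, works on the fibres of a fibration $S\to\mathbb S^1$. On $S_M$ it uses Fourier series on a $3$-torus and Liouville's theorem on algebraic numbers, in the manner of \cite{GW}. On $S^+$ it uses a partial Fourier expansion on a nilmanifold, bounded solutions of a family of ODEs, and Liouville's theorem again. In each case the fibrewise solutions must then be matched across the monodromy.

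Our proof is global on $S$, and it is the same for $S_M$ and $S^+$. We show that
$$u=-\int_0^\infty e^{t\Delta_{\D}}G(\omega)\,dt$$
converges in $C^\infty$, where $e^{t\Delta_{\D}}$ is Gaussian averaging along the leaves. The fibres have bounded diameter, so a function with zero fibre averages is bounded by its derivatives along the fibres. Rescaling this inequality by a flow on $S$ shows that an average at scale $r$ is at most $Cr^{-1/2}$ times a sum of four averages of the same kind. Iteration then gives decay faster than any power of $r$. The arithmetic of the group defining $S$ enters only through the compactness of $S$.

Several ideas here come from elsewhere. The reduction to \eqref{eq:main}, the role of fibre averages, the statement of Lemma \ref{lem:gaud} and the passage from $S^-$ to $S^+$ are from \cite{AT}; all that we need of them is proved here. Controlling long averages along leaves by a hyperbolic rescaling is the renormalization method of dynamics. See \cite{Ma} for horocycle flows, \cite{FF} for Heisenberg nilflows, and \cite{GL,BS} for cohomological equations. Our Lemma \ref{lem:poincare} takes the place of the Diophantine bound that Katznelson's lemma \cite{Ka} provides for toral automorphisms. For the heat flow along the leaves of a foliation, see \cite{Ga,AK}.

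\medskip

Section \ref{sec:surfaces} describes the surfaces and a global frame on them. Section \ref{sec:gauduchon} shows that $G(\omega)$ has zero fibre averages. In Section \ref{sec:slf} we solve \eqref{eq:main} and prove Theorem \ref{thm:main}.

\section{The Inoue-Bombieri surfaces}\label{sec:surfaces}

\subsection{Construction}
We use only the following part of Inoue's construction \cite{In}. A surface of type $S_M$ or $S^+$ is a compact quotient of $\C\times\mathbb H$ by a free and properly discontinuous action of a group $\Gamma=\langle f_0,f_1,f_2,f_3\rangle$. For some $\lambda>1$, and for $j=1,2,3$, the generators have the form
\begin{align*}
S_M:\quad&f_0(z,w)=(\mu z,\lambda w),&&f_j(z,w)=(z+m_j,\,w+\ell_j),\\
S^+:\quad&f_0(z,w)=(z+\mathbf t,\lambda w),&&f_j(z,w)=(z+b_jw+c_j,\,w+a_j).
\end{align*}
Here $\mu,m_j,\mathbf t$ are complex, $\ell_j,a_j,b_j,c_j$ are real, and $\lambda|\mu|^2=1$. A surface of type $S^-$ is the quotient of a surface of type $S^+$ with $\mathbf t=0$ by a free involution $\iota$, induced by $(z,w)\mapsto(-z,\sqrt\lambda\,w)$. Until \S\ref{sec:end}, $S$ is of type $S_M$ or $S^+$.

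\subsection{Bundle structure}
The function $\sigma:=\log y_2$ induces a submersion
$$\pi\colon S\to\mathbb S^1:=\R/(\log\lambda)\Z.$$
Its fibres are compact. They are also connected, since each is the image of a hyperplane $\{y_2=\text{const}\}$. We identify functions on $\mathbb S^1$ with their pullbacks to $S$, and write a prime for $d/d\sigma$.

\subsection{Solvmanifold structure}
We need a frame adapted to the solvmanifold structure of $S$ (cf.\ \cite{Wa,Ha}). On $S_M$, choose $\kappa\in\C$ with $\lambda^\kappa=\mu$, so that $\operatorname{Re}\kappa=-\frac12$. On $S^+$, put $\kappa=0$. For $\zeta=\zeta_1+\sqrt{-1}\zeta_2\in\C=\R^2$, the translations
$$\tau_\zeta(z,w):=(z+y_2^\kappa\,\zeta,\,w)$$
commute with $\Gamma$, so they define an action of $\R^2$ on $S$. Let $X_\zeta=\zeta_1X_1+\zeta_2X_2$ be the vector field with flow $s\mapsto\tau_{s\zeta}$. Explicitly, $X_1-\sqrt{-1}X_2=2y_2^\kappa\,\partial_z$. Define two more vector fields by
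\begin{align*}
S_M:\quad&Y:=y_2\partial_{x_2},&&T:=y_2\partial_{y_2},\\
S^+:\quad&Y:=y_2\partial_{x_2}+(q-m)\partial_{x_1},&&T:=y_2\partial_{y_2}+q\,\partial_{y_1},
\end{align*}
where $m:=\operatorname{Im}\mathbf t/\log\lambda$ and $q:=y_1-m\log y_2$. They are $\Gamma$-invariant; on $S^+$ this follows from $q\circ f_0=q$ and $q\circ f_j=q+b_jy_2$. Thus $X_1,X_2,Y,T$ is a frame on $S$. The first three fields span the tangent spaces to the fibres of $\pi$, and $T\sigma=1$.

In both cases $[X_1,X_2]=0$ and $[T,Y]=Y$. The other brackets are
\begin{align*}
S_M:\quad&[Y,X_\zeta]=0,&&[T,X_\zeta]=X_{\kappa\zeta},\\
S^+:\quad&[Y,X_\zeta]=-\zeta_2X_1,&&[T,X_\zeta]=-\zeta_2X_2.
\end{align*}
So for each field $V$ of the frame there is a constant real $2\times2$ matrix $B_V$ with $[V,X_\zeta]=X_{B_V\zeta}$, and $B_{X_1}=B_{X_2}=0$. The matrix $e^{-sB_T}$ is $e^{s/2}$ times a rotation on $S_M$, and is $\operatorname{diag}(1,e^s)$ on $S^+$. In either case its norm is at most $e^s$ for $s\ge0$.

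If $U,V$ belong to a finite-dimensional Lie algebra of vector fields and $\Phi_s$ is the flow of $U$, then $V(v\circ\Phi_s)=\big((e^{-s\operatorname{ad}U}V)v\big)\circ\Phi_s$ for every smooth function $v$. Taking $U=X_\zeta$ gives, for each $V$ in the frame,
\begin{equation}\label{eq:tau}
V(v\circ\tau_\zeta)=(Vv+X_{B_V\zeta}\,v)\circ\tau_\zeta.
\end{equation}
Next take $U=T$, with flow $\phi_s$, and write $\nabla_{\D}v:=(X_1v,X_2v)$. For $s\ge0$ we obtain
\begin{equation}\label{eq:phi}
|\nabla_{\D}(v\circ\phi_s)|\le e^s\,|\nabla_{\D}v|\circ\phi_s,\qquad
Y(v\circ\phi_s)=e^{-s}\,(Yv)\circ\phi_s.
\end{equation}

\subsection{Tricerri/Vaisman metric}
This metric is $\omega_{TV}:=4\alpha+\sqrt{-1}\,\varphi\wedge\bar\varphi$, where $\varphi=\sqrt{y_2}\,dz$ for $S_M$ and $\varphi=dz-(q/y_2)\,dw$ for $S^+$. The involution $\iota$ preserves $\alpha$ and $\omega_{TV}$, and this defines them on $S^-$. We have
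$$\omega_{TV}^2=8\,|y_2^\kappa|^{-2}\sqrt{-1}\,dz\wedge d\bar z\wedge\alpha
=8\,y_2^{-2-2\operatorname{Re}\kappa}\,dx_1\wedge dy_1\wedge dx_2\wedge dy_2.$$
The last expression shows that $X_1,X_2,Y,T$ are divergence-free for $\omega_{TV}^2$. The middle one gives
\begin{equation}\label{eq:lap}
\Delta_{\D}=\tfrac18\,|y_2^\kappa|^2\,\partial_z\partial_{\bar z}=\tfrac1{32}\,(X_1^2+X_2^2).
\end{equation}

\section{Gauduchon metrics on Inoue-Bombieri surfaces}\label{sec:gauduchon}

\subsection{Fibre averages}
The functions with \emph{zero fibre averages} form the space
$$\E:=\Big\{g\in C^\infty(S;\R):\ \int_S\psi\,g\,\omega_{TV}^2=0\ \text{ for all }\psi\in C^\infty(\mathbb S^1;\R)\Big\}.$$

\begin{lem}\label{lem:E}
The space $\E$ is preserved by $X_1,X_2,Y,T$ and by composition with each $\tau_\zeta$. Every $g\in\E$ has a zero on every fibre of $\pi$.
\end{lem}

\begin{proof}
For $V$ in the frame, $\int_S\psi\,(Vg)\,\omega_{TV}^2=-\int_S(V\psi)\,g\,\omega_{TV}^2$, and $V\psi$ is either $0$ or $\psi'$. The map $\tau_\zeta$ preserves both $\pi$ and $\omega_{TV}^2$. This proves the first claim. If $g$ had no zero on some fibre, it would have a fixed sign on $\pi^{-1}(I)$ for an open interval $I$, because the fibre is compact and connected. A bump function $\psi$ supported in $I$ would then show that $g\notin\E$.
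\end{proof}

\subsection{Gauduchon obstruction}

\begin{lem}\label{lem:gaud}
If $\omega$ is Gauduchon or satisfies \eqref{eq:obs}, then $G(\omega)\in\E$.
\end{lem}

\begin{proof}
Functions on $\mathbb S^1$ lie in $\ker\Delta_{\D}$, so \eqref{eq:obs} implies $G(\omega)\in\E$.

Let now $\omega$ be Gauduchon. Integrating along the fibres, write $\pi_*(G(\omega)\,\omega_{TV}^2)=R\,d\sigma$ with $R\in C^\infty(\mathbb S^1;\R)$. We must show that $R=0$. Since $\ddbar R=(R''-R')\,\alpha$, we have
$$-\int_{\mathbb S^1}(R')^2\,d\sigma=\int_S(R''-R')\,G(\omega)\,\omega_{TV}^2
=c\int_ST(R'-R)\,\omega_{TV}^2-\int_S\omega\wedge\ddbar R.$$
Both terms on the right vanish, because $T$ is divergence-free and $\partial\overline\partial\omega=0$. Hence $R$ is constant. Its integral is $\int_SG(\omega)\,\omega_{TV}^2=0$, so $R=0$.
\end{proof}

\section{Strongly leafwise flat forms on Inoue-Bombieri surfaces}\label{sec:slf}

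Throughout, $\|\cdot\|$ is the supremum norm on $S$, and $C^k$ norms are computed with the frame.

\subsection{A rescaled Poincar\'e inequality}

\begin{lem}\label{lem:poincare}
There is a constant $C$ such that, for all $v\in\E$ and $r\ge1$,
$$\|v\|\le C\,r^{-1/2}\big(r\,\|\nabla_{\D}v\|+\|Yv\|\big).$$
\end{lem}

\begin{proof}
Give $S$ the Riemannian metric for which the frame is orthonormal. The maps $\phi_s$ with $0\le s\le\log\lambda$ carry one fibre onto all the others, so the intrinsic diameters of the fibres are bounded by some $C$. If a smooth function $f$ has a zero on every fibre, integrating along paths in the fibres gives
$$\|f\|\le C\big(\|\nabla_{\D}f\|+\|Yf\|\big).$$
By Lemma \ref{lem:E}, this applies to $f=v\circ\phi_s$, because $\phi_s$ permutes the fibres. Then \eqref{eq:phi} yields $\|v\|\le C(e^s\|\nabla_{\D}v\|+e^{-s}\|Yv\|)$ for all $s\ge0$. Take $e^s=r^{1/2}$.
\end{proof}

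\subsection{Averages along the leaves}
For a real Schwartz function $\rho$ on $\R^2$, a function $g\in\E$ and a scale $r\ge0$, set
$$A_r(\rho,g):=\int_{\R^2}\rho(\zeta)\;g\circ\tau_{r\zeta}\;d\zeta.$$
By \eqref{eq:tau}, each $C^k$ norm of $g\circ\tau_\zeta$ grows at most polynomially in $\zeta$. We may therefore differentiate under the integral sign and integrate by parts in $\zeta$. In particular $A_r(\rho,g)$ is smooth, and it lies in $\E$ by Lemma \ref{lem:E}. Below, $\partial_j:=\partial/\partial\zeta_j$.

\begin{lem}\label{lem:deriv}
For $j=1,2$ and each $V$ in the frame,
\begin{align}
rX_jA_r(\rho,g)&=-A_r(\partial_j\rho,g),\label{eq:X}\\
VA_r(\rho,g)&=A_r(\rho,Vg)-A_r(\rho_V,g),\label{eq:V}
\end{align}
where $\rho_V(\zeta):=\operatorname{div}\big(\rho(\zeta)B_V\zeta\big)$ is a Schwartz function independent of $r$.
\end{lem}

\begin{proof}
Since $\tau$ is an action of $\R^2$, we have
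$$rX_j(g\circ\tau_{r\zeta})=r\,(X_jg)\circ\tau_{r\zeta}=\partial_j(g\circ\tau_{r\zeta}).$$
Together with \eqref{eq:tau}, this also gives
$$V(g\circ\tau_{r\zeta})=(Vg)\circ\tau_{r\zeta}+\sum_{j=1}^2(B_V\zeta)_j\,\partial_j(g\circ\tau_{r\zeta}).$$
Multiply these two identities by $\rho$ and integrate by parts.
\end{proof}

\begin{prop}\label{prop:decay}
For every Schwartz function $\rho$ and all integers $k,N\ge0$, there is a constant $C$ such that
$$\|A_r(\rho,g)\|_{C^k}\le C\,(1+r)^{-N/2}\,\|g\|_{C^{k+N}}\qquad\text{for all }g\in\E,\ r\ge0.$$
\end{prop}

\begin{proof}
Let first $k=0$. We use induction on $N$, for all $\rho$ at once. The bound $\|A_r(\rho,g)\|\le\|\rho\|_{L^1}\|g\|$ settles the case $N=0$, and also the range $r\le1$ for every $N$. For $r\ge1$, Lemmas \ref{lem:poincare} and \ref{lem:deriv} give
$$\|A_r(\rho,g)\|\le C\,r^{-1/2}\Big(\|A_r(\partial_1\rho,g)\|+\|A_r(\partial_2\rho,g)\|+\|A_r(\rho,Yg)\|+\|A_r(\rho_Y,g)\|\Big).$$
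The four weights on the right are Schwartz functions, and $Yg\in\E$. So the estimate for $N$ implies the estimate for $N+1$.

For general $k$, apply \eqref{eq:V} repeatedly. A derivative of $A_r(\rho,g)$ of order at most $k$ along the frame is a finite sum of terms $A_r(\tilde\rho,\tilde g)$. Here $\tilde\rho$ is a Schwartz function independent of $r$ and $g$, and $\tilde g\in\E$ is a derivative of $g$ of order at most $k$ along the frame. The case $k=0$ applies to each term.
\end{proof}

\subsection{The leafwise Poisson equation}
Let $\rho_0$ be the multiple of $e^{-|\zeta|^2/2}$ with integral $1$.

\begin{thm}\label{thm:poisson}
For every $g\in\E$, the function
$$u:=-32\int_0^\infty r\,A_r(\rho_0,g)\,dr$$
is smooth on $S$ and solves $\Delta_{\D}u=g$. Moreover $\|u\|_{C^k}\le C_k\|g\|_{C^{k+5}}$ for all $k\geq0$.
\end{thm}

\begin{proof}
Proposition \ref{prop:decay} with $N=5$ shows that the integral converges in every $C^k$, with the stated bound. Since $\zeta_j\rho_0=-\partial_j\rho_0$, we have the heat equation
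$$\frac{\partial}{\partial r}A_r(\rho_0,g)=\sum_{j=1}^2A_r(\zeta_j\rho_0,X_jg)
=r\sum_{j=1}^2X_jA_r(\rho_0,X_jg)=32\,r\,\Delta_{\D}A_r(\rho_0,g).$$
The second equality is \eqref{eq:X}. The third follows from \eqref{eq:V} with $B_{X_j}=0$ and from \eqref{eq:lap}. Now $A_0(\rho_0,g)=g$, while $A_r(\rho_0,g)\to0$ as $r\to\infty$. Therefore
\[\Delta_{\D}u=-\int_0^\infty\frac{\partial}{\partial r}A_r(\rho_0,g)\,dr=g.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}
Let $S$ be of type $S_M$ or $S^+$. Then $G(\omega)\in\E$ by Lemma \ref{lem:gaud}, and Theorem \ref{thm:poisson} provides a smooth real solution $u$ of \eqref{eq:main}. This equation says that $(\omega+\ddbar u)\wedge\alpha=c\,\omega_{TV}^2$ with $c>0$, as required.

Let $S=\hat S/\iota$ be of type $S^-$, and let $\hat\omega$ be the pullback of $\omega$ to $\hat S$. Then $G(\hat\omega)$ is the pullback of $G(\omega)$, and $\iota^*$ commutes with $\Delta_{\D}$. If $\omega$ is Gauduchon, so is $\hat\omega$. If $\omega$ satisfies \eqref{eq:obs}, so does $\hat\omega$. Indeed, for $\psi\in\ker\Delta_{\D}$ on $\hat S$, the function $\psi+\iota^*\psi$ descends to an element of $\ker\Delta_{\D}$ on $S$, and
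$$\int_{\hat S}\psi\,G(\hat\omega)\,\omega_{TV}^2=\int_S(\psi+\iota^*\psi)\,G(\omega)\,\omega_{TV}^2=0.$$
So there is a smooth solution $\hat u$ of $\Delta_{\D}\hat u=G(\hat\omega)$ on $\hat S$, and $\frac12(\hat u+\iota^*\hat u)$ descends to a solution of \eqref{eq:main} on $S$.\qed

\begin{rmk}
We have solved \eqref{eq:main} for Gauduchon metrics without assuming \eqref{eq:obs}. Since \eqref{eq:obs} is necessary for solvability, every Gauduchon metric satisfies it. This justifies the words ``more generally'' in Theorem \ref{thm:main}.
\end{rmk}

\end{document}
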